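\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cyc}{\mathfrak{S}\,}

\begin{document}

\title[Strominger K\"ahler-like metrics are pluriclosed]{A short proof that Strominger K\"ahler-like metrics are pluriclosed with parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Zheng proved that the Strominger (Bismut) connection of a Hermitian manifold is K\"ahler-like exactly when its torsion is parallel and the metric is pluriclosed. This settled a conjecture of Angella, Otal, Ugarte and Villacampa. We give a short, self-contained proof of the full theorem. The obstruction is a $4$-form, quadratic in the torsion. A comparison of types shows that its kernel contains the torsion of any two $(1,0)$ vectors, and the trace of a single commutator then shows that it is zero.
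\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every Hermitian manifold $(M^n,g)$ carries exactly one connection $\nabla^s$ which preserves $g=\langle\,,\rangle$ and the complex structure $J$, and whose torsion is a $3$-form. It is named after {\em Strominger} \cite{Strominger} or {\em Bismut} \cite{Bismut}. The metric is {\em pluriclosed} when its K\"ahler form $\omega$ satisfies $\partial\overline{\partial}\omega=0$.

Write $R(X,Y)=[\nabla^s_X,\nabla^s_Y]-\nabla^s_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$, and let $\mathfrak S$ denote the cyclic sum over $X,Y,Z$. One says that $\nabla^s$ is {\em K\"ahler-like} if the first Bianchi identity and the type condition hold:
\begin{gather}
\cyc R(X,Y,Z,W)=0, \label{eq:bianchi}\\
R(JX,JY,Z,W)=R(X,Y,Z,W)=R(X,Y,JZ,JW). \label{eq:type}
\end{gather}
Yang and Zheng \cite{YZ} considered these symmetries for the Levi-Civita and Chern connections. Angella, Otal, Ugarte and Villacampa \cite{AOUV} considered them for $\nabla^s$, and conjectured that on a compact manifold they force $g$ to be pluriclosed. Zhao and Zheng proved the conjecture in the following stronger form, which assumes neither compactness nor completeness.

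\begin{theorem}[Zhao--Zheng {\cite[Theorem 1]{ZZ}}]\label{thm}
For any Hermitian manifold $(M^n,g)$, the following are equivalent:
\begin{enumerate}
\item $\nabla^s$ is K\"ahler-like.
\item The torsion of $\nabla^s$ is $\nabla^s$-parallel and $g$ is pluriclosed.
\end{enumerate}
\end{theorem}

The manifolds in (2) have since been classified, see \cite{BPT} and \cite{MS}. Our aim is to give a simpler proof of Theorem \ref{thm}.

The difficulty lies in showing that (1) makes the torsion parallel. In \cite{ZZ} this takes two rounds of computation with the components of the Chern torsion and four auxiliary tensors. The first round combines several quartic identities to show that Gauduchon's torsion $1$-form is parallel, and the second uses this to treat the whole torsion. The only other proof we know is by the same authors, who recover the theorem from a more general curvature characterization of parallel torsion \cite[Theorem 1.1 and Corollary 1.4]{ZZ2}.

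We start from a known Riemannian fact. If a metric connection with torsion $3$-form $H$ satisfies \eqref{eq:bianchi}, then the covariant derivative of $H$ is $-\frac13\sigma$, where $\sigma$ is a $4$-form quadratic in $H$. Equivalently, $H$ is parallel for the metric connection $D$ with torsion $\frac13H$. For flat connections this goes back to Cartan and Schouten, and we learned it from Agricola and Friedrich \cite[Proposition 2.1]{AF}. For the general case see Agricola and Ferreira \cite[Appendix A]{AFe} and Ivanov and Stanchev \cite[Theorem 2.6]{IS}. This fact only restates the problem as $\sigma=0$, which can fail in the absence of a complex structure (Remark \ref{rem:S7}).

Our contribution is the proof that $\sigma=0$. Let $K\subset T^{1,0}M$ be spanned by the torsions of pairs of $(1,0)$ vectors. The curvature of $D$ annihilates $\sigma$, and separating types in this equation shows that $K$ lies in the kernel of $\sigma$. Then the vanishing of the trace of a commutator disposes of the orthogonal complement of $K$. The torsion $1$-form, the auxiliary tensors and the identities among them are not needed. Two ingredients of the first step have counterparts in \cite[\S 4]{ZZ}: commuting two derivatives of the same type, and differentiating the constancy of the norm of the torsion. There they are used after taking traces, while here no trace is taken until the last step.

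Section \ref{sec:pre} contains the standard formulas. Section \ref{sec:KL} reproves the fact quoted above and reduces Theorem \ref{thm} to the vanishing of $\sigma$, which is proved in Section \ref{sec:van}. Only textbook facts about connections are used in the proof without being derived.

\section{Preliminaries}\label{sec:pre}

Everything in this section is known; compare \cite{FI} and \cite{IS}. From now on $\nabla=\nabla^s$, and
$$ T(X,Y)=T_XY=\nabla_XY-\nabla_YX-[X,Y], \qquad H(X,Y,Z)=\langle T(X,Y),Z\rangle .$$
Thus $H$ is a real $3$-form and each $T_X$ is a skew-symmetric endomorphism. All tensors, including the inner products on vectors and on forms, are extended multilinearly over $\mathbb C$, and $|\alpha|^2=\langle\alpha,\overline\alpha\rangle$. The letters $X,Y,Z,W$ stand for arbitrary complex tangent vectors, and $x,y,z,u,v,w$ for vectors of type $(1,0)$. A vector $X$ has type $(1,0)$ if and only if $\langle X,z\rangle=0$ for all $z$.

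For a form $\alpha$ and a skew-symmetric endomorphism $A$, put
$$ \alpha_X=\alpha(X,\ldots), \qquad (A\cdot\alpha)(X_1,\ldots,X_k)=-\sum_i\alpha(X_1,\ldots,AX_i,\ldots,X_k). $$
This is the usual action of the orthogonal Lie algebra, so
\begin{equation}\label{eq:action}
\langle A\cdot\alpha,\beta\rangle=-\langle\alpha,A\cdot\beta\rangle, \qquad A\cdot(\alpha_X)=(A\cdot\alpha)_X+\alpha_{AX}.
\end{equation}

Let $\sigma$ be the real $4$-form $\frac12\sum_a H_{\varepsilon_a}\wedge H_{\varepsilon_a}$, where $\{\varepsilon_a\}$ is a real orthonormal frame. Explicitly,
\begin{equation}\label{eq:sigma}
\sigma(X,Y,Z,W)=\langle T(X,Y),T(Z,W)\rangle+\langle T(Y,Z),T(X,W)\rangle+\langle T(Z,X),T(Y,W)\rangle .
\end{equation}
We write $\sigma_{X,Y}$ for the endomorphism given by $\langle\sigma_{X,Y}Z,W\rangle=\sigma(X,Y,Z,W)$.

\begin{lemma}\label{lem:alg}
For all $X$ and $Y$,
$$ \sigma_{X,Y}=T_{T(X,Y)}-[T_X,T_Y], \qquad \sigma_X=-T_X\cdot H, \qquad \langle\sigma_X,H\rangle=0 .$$
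\end{lemma}

\begin{proof}
The three terms in \eqref{eq:sigma} are $\langle T_{T(X,Y)}Z,W\rangle$, $-\langle T_XT_YZ,W\rangle$ and $\langle T_YT_XZ,W\rangle$. They are also $H(T_XY,Z,W)$, $H(Y,Z,T_XW)$ and $H(Y,T_XZ,W)$. This gives the first two identities. The third follows because $\langle T_X\cdot H,H\rangle=0$ by \eqref{eq:action}.
\end{proof}

Any connection satisfies $\cyc R(X,Y)Z=\cyc\{(\nabla_XT)(Y,Z)+T(T(X,Y),Z)\}$ (see \cite[Chapter III, Theorem 5.3]{KN}), and it computes the exterior derivative by
\begin{align*}
d\alpha(X_0,\ldots,X_k)={}&\sum_i(-1)^i(\nabla_{X_i}\alpha)(\ldots,\widehat{X_i},\ldots)\\
&-\sum_{i<j}(-1)^{i+j}\alpha(T(X_i,X_j),\ldots,\widehat{X_i},\ldots,\widehat{X_j},\ldots).
\end{align*}
In our notation, with $\alpha=H$, these read
\begin{align}
\cyc R(X,Y,Z,W)&=\cyc(\nabla_XH)(Y,Z,W)+\sigma(X,Y,Z,W), \label{eq:B}\\
dH(X,Y,Z,W)&=\cyc(\nabla_XH)(Y,Z,W)-(\nabla_WH)(X,Y,Z)+2\sigma(X,Y,Z,W). \label{eq:dH}
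\end{align}

Since $\nabla J=0$, each $\nabla_X$ preserves the types of vector fields and forms. Since $J$ is integrable, $T(x,y)=\nabla_xy-\nabla_yx-[x,y]$ has type $(1,0)$. In other words,
\begin{equation}\label{eq:Htype}
T_x(T^{1,0}M)\subset T^{1,0}M, \qquad H=H^{2,1}+H^{1,2}.
\end{equation}
For the parallel form $\omega=\langle J\,\cdot\,,\cdot\,\rangle$, the formula for $d$ gives $d\omega(X,Y,Z)=-\cyc H(X,Y,JZ)$, that is, $d\omega=-\sqrt{-1}\,(H^{2,1}-H^{1,2})$. Hence $H=\sqrt{-1}\,(\partial-\overline\partial)\omega$, and
\begin{equation}\label{eq:skt}
dH=-2\sqrt{-1}\,\partial\overline\partial\omega .
\end{equation}

\section{The Strominger K\"ahler-like condition}\label{sec:KL}

Consider the metric connection $D_X=\nabla_X-\frac13T_X$, with curvature $R^D$. It need not preserve $J$. Part (a) of the next lemma is the fact from \cite{AF}, \cite{AFe}, \cite{IS} quoted in the introduction. Part (b) is an invariant form of the first two identities in \cite[Lemma 6]{ZZ}.

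\begin{lemma}\label{lem:KL}
Suppose that $\nabla$ is K\"ahler-like. Then:
\begin{enumerate}
\item[(a)] $\nabla_XH=-\frac13\sigma_X$, and both $H$ and $\sigma$ are $D$-parallel.
\item[(b)] $\sigma$ has type $(2,2)$.
\item[(c)] $9R^D(x,y)=\sigma_{x,y}-2T_{T(x,y)}$ for all $x,y$ of type $(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side of \eqref{eq:B} is zero, so subtracting \eqref{eq:B} from \eqref{eq:dH} gives
$$(\nabla_WH)(X,Y,Z)=(\sigma-dH)(X,Y,Z,W).$$
Thus $\nabla H$ is alternating in all four arguments. The three derivative terms in \eqref{eq:B} are then equal, and $\nabla_XH=-\frac13\sigma_X$. By Lemma \ref{lem:alg}, $D_XH=\nabla_XH-\frac13T_X\cdot H=0$. As $\sigma$ is built from $g$ and $H$, also $D\sigma=0$.

(b) By \eqref{eq:Htype}, $\nabla_XH$ has no $(3,0)$ part. So $\sigma(X,x,y,z)=0$ for every $X$, which rules out the types $(4,0)$ and $(3,1)$. Conjugation rules out $(0,4)$ and $(1,3)$.

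(c) The formula for the curvature under a change of connection gives
$$ R^D(x,y)=R(x,y)-\tfrac13\big\{(\nabla_xT)_y-(\nabla_yT)_x+T_{T(x,y)}\big\}+\tfrac19[T_x,T_y]. $$
Now substitute $R(x,y)=0$ from \eqref{eq:type}, $(\nabla_xT)_y=-(\nabla_yT)_x=-\frac13\sigma_{x,y}$ from (a), and $[T_x,T_y]=T_{T(x,y)}-\sigma_{x,y}$ from Lemma \ref{lem:alg}.
\end{proof}

The theorem comes down to the following statement, proved in the next section.

\begin{proposition}\label{prop}
If $\nabla$ is K\"ahler-like, then $\sigma=0$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm}, given Proposition \ref{prop}}]
Assume (1). Then $\sigma=0$, so $\nabla H=0$ by Lemma \ref{lem:KL}(a). Now \eqref{eq:dH} gives $dH=0$, and $g$ is pluriclosed by \eqref{eq:skt}.

For the converse we argue as in \cite{FT}. Assume (2), so that $\nabla H=0$ and, by \eqref{eq:skt}, $dH=0$. Then \eqref{eq:dH} gives $\sigma=0$, and \eqref{eq:B} gives \eqref{eq:bianchi}. A $4$-tensor which is skew in its first two and in its last two arguments and satisfies \eqref{eq:bianchi} is symmetric under exchange of the two pairs \cite[Chapter V, Proposition 1.1]{KN}. Since $\nabla J=0$, the tensor $R$ is $J$-invariant in its last pair. It is therefore $J$-invariant in its first pair too, which is \eqref{eq:type}.
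\end{proof}

\section{The vanishing of the 4-form}\label{sec:van}

\begin{lemma}\label{lem:key}
Suppose that $\nabla$ is K\"ahler-like. If $w=T(x,y)$ with $x,y$ of type $(1,0)$, then $\sigma_w=0$.
\end{lemma}

\begin{proof}
Since $D\sigma=0$, we have $R^D(x,y)\cdot\sigma=0$. By Lemma \ref{lem:KL}(c), this says
$$ \sigma_{x,y}\cdot\sigma=2\,T_w\cdot\sigma . $$
Recall that $\sigma$ has type $(2,2)$. So the endomorphism $\sigma_{x,y}$ kills $T^{1,0}M$ and maps $T^{0,1}M$ into $T^{1,0}M$, and the left side has type $(1,3)$. On the other hand, $D\sigma=0$ means that $T_w\cdot\sigma=3\nabla_w\sigma$, so the right side has type $(2,2)$. Hence $T_w\cdot\sigma=0$. Using this with \eqref{eq:action} and Lemma \ref{lem:alg}, we get
\[
|\sigma_w|^2=-\langle T_w\cdot H,\,\sigma_{\overline w}\rangle=\langle H,\,T_w\cdot(\sigma_{\overline w})\rangle=\langle H,\,\sigma_{T(w,\overline w)}\rangle=0 . \qedhere
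\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop}}]
Fix $p\in M$ and let $V=T^{1,0}_pM$. Let $K\subset V$ be the span of all $T(x,y)$ with $x,y\in V$, and let $E$ be its Hermitian orthogonal complement in $V$. By Lemma \ref{lem:key} and conjugation, $\sigma$ vanishes as soon as one argument lies in $K\oplus\overline K$. In view of \eqref{eq:sigma}, it is therefore enough to prove that $T(X,Y)=0$ for all $X,Y\in E\oplus\overline E$.

Let $u,v\in E$. For all $x,y\in V$ we have $\langle T_{\overline u}x,y\rangle=\langle T(x,y),\overline u\rangle=0$, so $T_{\overline u}$ preserves $V$. The same holds for $T_{\overline v}$. Thus the vector $T_{\overline u}v$ and its conjugate $-T_{\overline v}u$ both have type $(1,0)$, which forces
\begin{equation}\label{eq:mixed}
T(\overline u,v)=0 \qquad \text{for all } u,v\in E.
\end{equation}
In particular $\sigma_{u,\overline u}=-[T_u,T_{\overline u}]$ by Lemma \ref{lem:alg}. Since $T_u$ also preserves $V$, by \eqref{eq:Htype}, this commutator has trace zero on $V$. Take a unitary basis $e_1,\ldots,e_n$ of $V$ whose first $m$ vectors span $E$. The remaining ones lie in $K$, so
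$$ 0=\sum_{i=1}^n\sigma(u,\overline u,e_i,\overline e_i)=\sum_{i=1}^m\sigma(u,\overline u,e_i,\overline e_i)=-\sum_{i=1}^m|T(u,e_i)|^2 . $$
In the last step, \eqref{eq:mixed} removes the first two terms of \eqref{eq:sigma}. Hence $T$ vanishes on $E\times E$, and by conjugation on $\overline E\times\overline E$. Together with \eqref{eq:mixed}, this is what we needed.
\end{proof}

The proof of Theorem \ref{thm} is now complete. We close with two comments.

\begin{remark}
In \cite[Proposition 2]{ZZ} the conclusion is written as $\nabla^sT^c=0$, where $T^c$ is the Chern torsion. This is the same as $\nabla H=0$, because $T^c(x,y)=-T(x,y)$ and $T^c(x,\overline y)=0$, while $H$ is determined by the values $H(x,y,\overline z)$.
\end{remark}

\begin{remark}\label{rem:S7}
The integrability of $J$ enters the proof of Proposition \ref{prop} only through \eqref{eq:Htype}, and it cannot be dropped. The round $S^7$ has a global orthonormal frame which is parallel for a flat metric connection with skew-symmetric, non-parallel torsion \cite[\S 4]{AF}. On $S^7\times S^1$, an orthogonal almost complex structure with constant coefficients in the product frame is parallel for the product connection. Then \eqref{eq:bianchi} and \eqref{eq:type} hold trivially, but the torsion is not parallel, so $\sigma\neq0$.
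\end{remark}

\end{document}
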